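\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Hankel determinants with a multi-cut potential]{Hankel determinants with a multi-cut regular potential: a short proof of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

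\begin{document}

\begin{abstract}
We give a short proof of the formula of Charlier, Fahs, Webb and Wong for the large $N$ asymptotics, constant term included, of the $N\times N$ Hankel determinant with symbol $e^{-NV}$, where $V$ is any multi-cut regular potential. The only asymptotic inputs are the partition function and the central limit theorem of the Gaussian Unitary Ensemble. A change of variables and a continuity argument reduce the determinant to a Gaussian integral, which is evaluated by residues.

The same proof deduces their asymptotics for symbols with Fisher-Hartwig singularities from the known case of the Gaussian potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This article concerns the behaviour as $N\to\infty$ of the Hankel determinants
\begin{equation}\label{eq:H}
H_N(\nu)=\det\Big(\int_\R x^{i+j}\nu(x)dx\Big)_{i,j=0}^{N-1}
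=\frac1{N!}\int_{\R^N}\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^N\nu(x_i)dx_i
\end{equation}
for symbols $\nu\ge0$ that depend on $N$. Once normalized, the last integrand is the law of $N$ repelling particles, which we call the ensemble with weight $\nu$. For $\nu=e^{-NV}$ the particles are the eigenvalues of a random Hermitian matrix with density proportional to $e^{-N\operatorname{Tr}V(M)}$. We are interested in potentials for which they accumulate on $k\geq2$ intervals, and in two problems.

\begin{itemize}
\item[(a)] The asymptotics of the partition function $H_N(e^{-NV})$. Bonnet, David and Eynard \cite{BDE} explained how a $\theta$-function arises from summing over the numbers of particles in the intervals. Rigorous expansions are due to Shcherbina \cite{Sh13} and to Borot and Guionnet \cite{BG}, with constant terms given by a Fredholm determinant or by integrals along an interpolation. The constant was found in closed form by Claeys, Grava and McLaughlin \cite{CGM} for $k=2$, and by Charlier, Fahs, Webb and Wong \cite{CFWW} for all $k$.

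\item[(b)] The asymptotics of $H_N(\omega Fe^{-NV})/H_N(e^{-NV})$, where $\log F$ is analytic near the intervals and $\omega$ has Fisher-Hartwig singularities. For $\omega=1$ see \cite{Joh} when $k=1$, and \cite{Pastur,Sh13,BG} in general. Singular symbols were treated in \cite{Kra,IK,BWW,Cha} for $k=1$, and in \cite{CFWW} for $k\ge2$.
\end{itemize}

We give a new proof of the answers to (a) and (b) found in \cite{CFWW}. They are stated in Sections \ref{sec:main1} and \ref{sec:main2}, after some notation.

\subsection{Preliminary setup}

\subsubsection{Equilibrium measures}
Let $V:\R\to\R$ be real analytic, with $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$. The equilibrium measure $\mu_V$ is the probability measure minimizing
\[
I_V(\mu)=-\iint\log|x-x'|\,d\mu(x)d\mu(x')+\int Vd\mu .
\]
Its support is a finite union $J=\bigcup_{j=1}^kJ_j$ of intervals $J_j=[a_j,b_j]$, where $a_1<b_1<\dots<a_k<b_k$. Let
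\[
y(z)=\prod_{j=1}^k\big((z-a_j)(z-b_j)\big)^{1/2}
\]
be analytic in $\C\setminus J$ with $y(z)\sim z^k$ at infinity. Subscripts $\pm$ denote boundary values from above and below. By \cite{ST,DKM}, there are a constant $\ell$ and a real analytic function $h_V$ such that
\[
U(x)=V(x)-2\int\log|x-x'|\,d\mu_V(x')-\ell
\]
is non-negative and vanishes on $J$, and such that $U$ and the density $\psi_V$ of $\mu_V$ satisfy
\begin{equation}\label{eq:psi}
\psi_V=\frac{1}{\pi i}h_Vy_+\quad\text{on }J,\qquad U'=2h_Vy\quad\text{on }\R\setminus J .
\end{equation}
The potential is \emph{$k$-cut regular} if $U>0$ on $\R\setminus J$ and $h_V\ne0$ on $J$. The letters $q,q'$ will range over the $2k$ endpoints of $J$. Put
\begin{gather*}
\mu_j=\mu_V(J_j),\qquad \Omega=\Big(\sum_{l>j}\mu_l\Big)_{j=1}^{k-1},\qquad
\tilde\psi(q)=\lim_{J\ni x\to q}\frac{\pi\psi_V(x)}{|x-q|^{1/2}},\\
\mathcal X=\frac{\prod_{l<j}(a_j-a_l)(b_j-b_l)}{\prod_{l,j=1}^k|b_j-a_l|}.
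\end{gather*}

Objects attached to $V(x)=2x^2$ carry the index $0$. In this case $J=[-1,1]$, the equilibrium measure is $d\sigma=\frac2\pi\sqrt{1-x^2}\,dx$, its energy is $I_0=\frac34+\log2$, and $\ell_0=1+2\log2$. We write $d\varrho_0=dx/(\pi\sqrt{1-x^2})$. For a function $h$ on $[-1,1]$, the numbers $h_r$ are the coefficients of its expansion $\sum_{r\ge0}h_rT_r$ in Chebyshev polynomials.

\subsubsection{Riemann surfaces and theta functions}
For $1\le j\le k-1$ let $u_j'=\mathsf Q_j/y$, where $\mathsf Q_j$ is the real polynomial of degree at most $k-2$ determined by
\begin{equation}\label{eq:Anorm}
-2\int_{b_i}^{a_{i+1}}u_j'(x)dx=\delta_{ij},\qquad 1\le i\le k-1 .
\end{equation}
Thus the $u_j'dz$ are the holomorphic differentials on the Riemann surface of $y$, normalized on the cycles lying over the gaps of $J$. The period matrix and the $\theta$-function are
\begin{equation}\label{eq:tau}
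\tau_{ij}=2\sum_{l\le i}\int_{J_l}u'_{j,+}(x)dx,\qquad
\theta(v)=\sum_{n\in\Z^{k-1}}e^{2\pi in^Tv+\pi in^T\tau n}.
\end{equation}
The matrix $\tau$ is symmetric and purely imaginary, and $\Im\tau$ is positive definite. Thomae's formula (\cite{Thomae}; see also \cite[Chapter III]{Fay} and \cite[Chapter IIIa, \S8]{Mum}) reads, for the zero characteristic,
\begin{equation}\label{eq:Thomae}
\theta(0)^4=(\det\boldsymbol A)^2\prod_{l<j}(a_j-a_l)(b_j-b_l),\qquad
\boldsymbol A=\Big(\frac1\pi\int_{b_i}^{a_{i+1}}\frac{x^{l-1}dx}{y(x)}\Big)_{i,l=1}^{k-1}.
\end{equation}

\subsection{Main results: asymptotics of $H_N(e^{-NV})$}\label{sec:main1}
We start from two classical facts about the Gaussian Unitary Ensemble (GUE), for which see \cite{Mehta} and \cite[Theorem 2.4]{Joh}. As $n\to\infty$, for any real $h\in C_c^\infty(\R)$,
\begin{align}
H_n(e^{-2nx^2})&=(2\pi)^nn^{-1/12}\exp\big(-n^2I_0+\zeta'(-1)+o(1)\big),\label{eq:GUE}\\
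\frac{H_n(e^{h-2nx^2})}{H_n(e^{-2nx^2})}&=\exp\Big(n\int hd\sigma+\frac18\sum_{r\ge1}rh_r^2+o(1)\Big).\label{eq:CLT}
\end{align}
From them we derive the following result, which is \cite[Theorem 1.1]{CFWW}.

\begin{theorem}\label{th:main}
Let $V$ be $k$-cut regular, $k\ge2$. As $N\to\infty$,
\begin{multline*}
\log H_N(e^{-NV})=-N^2I_V(\mu_V)+N\log(2\pi)-\frac k{12}\log N+\log\frac{\theta(N\Omega)}{\theta(0)}\\
+\frac k4\log2+k\zeta'(-1)-\frac1{24}\sum_q\log\tilde\psi(q)+\frac18\log\mathcal X+o(1).
\end{multline*}
\end{theorem}

The proof has three steps.
\begin{itemize}
\item[Step 1.] Parametrize each $J_j$ by an analytic map $\varphi_j$ which carries the semicircle law to a multiple of $\mu_V|_{J_j}$. The ensemble becomes, exactly, $k$ copies of the GUE coupled by a quadratic form in their fluctuations.
\item[Step 2.] Replace the fluctuations by their Gaussian limits. To justify this we shrink the intervals to points, replacing $\varphi_j(x)$ by $\varphi_j(sx)$ with $s\downarrow0$. The fluctuations are tight at $s=0$, and a variance bound valid for every weight stops them from escaping as $s$ grows to $1$.
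\item[Step 3.] Evaluate the Gaussian integral. Its logarithmic derivative in the same parameter $s$ is a sum of $2k$ residues, which is visibly a total derivative.
\end{itemize}

\subsection{Main results: Fisher-Hartwig singularities}\label{sec:main2}
Let $F\ge0$ be measurable and locally bounded, with $F=\mathcal O(e^{cV})$ at infinity for some $c>0$, and let $f=\log F$ be real analytic near $J$. Let $p\ge0$, let $t_1<\dots<t_p$ be interior points of $J$, and let $\alpha_l>-1$ and $\beta_l\in i\R$. Put
\begin{gather*}
\omega(x)=\prod_{l=1}^p|x-t_l|^{\alpha_l}e^{\pi i\beta_l\sgn(t_l-x)},\qquad g=f+\log\omega,\qquad \mathcal A=\sum_{l=1}^p\alpha_l,\\
\Upsilon_j(g)=-\frac1{\pi i}\int_Jg\,u'_{j,+}dx,\qquad
\Delta_l=\frac{\alpha_l^2}4-\beta_l^2,\\
G_l=\frac{G(1+\frac{\alpha_l}2+\beta_l)G(1+\frac{\alpha_l}2-\beta_l)}{G(1+\alpha_l)},
\end{gather*}
where $G$ is the Barnes function. Let $\widetilde Q$ be the monic polynomial of degree $k-1$ for which $\widetilde Q/y$ has integral zero over each gap, and let
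\begin{gather}
\mathcal C_{\mathcal S}=\lim_{R\to\infty}\Big(\int_{-R}^{a_1}\big|\widetilde Q/y\big|dx-\log R\Big),\notag\\
w_z(\lambda)=\frac{y(z)}{y(\lambda)(\lambda-z)}+2y(z)\sum_{j=1}^{k-1}u_j'(\lambda)\int_{b_j}^{a_{j+1}}\frac{dx}{y(x)(x-z)},\label{eq:w}\\
W(z,\lambda)=\partial_zw_z(\lambda),\qquad \Theta(z,\lambda)=\exp\int_{b_k}^\lambda w_z,\qquad\widetilde\Theta(z,\lambda)=\frac{\Theta(z,\lambda)}{\lambda-z}.\notag
\end{gather}
The last path of integration lies in the upper half plane. By \eqref{eq:Anorm}, $w_z$ has integral zero over each gap. Hence $w_z\,d\lambda$ is the normalized differential of the third kind with poles over $z$, and $\Theta$ is the quotient of odd $\theta$-functions used in \cite{CFWW}; see \cite[Chapter II]{Fay}. Finally, let $\Gamma$ and $\widetilde\Gamma$ be disjoint counterclockwise contours closely surrounding $J$, and set
\begin{align}
\cQ(g)={}&\frac14\oint_\Gamma\oint_{\widetilde\Gamma}W(z,\lambda)f(z)f(\lambda)\frac{d\lambda}{2\pi i}\frac{dz}{2\pi i}
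-\mathcal A\int_J\frac{f\widetilde Q}{y_+}\frac{dx}{2\pi i}-\frac{\mathcal A^2}4\mathcal C_{\mathcal S}\label{eq:Q}\\
&+\sum_l\Big[-\frac{\alpha_l}2f(t_l)+\frac{\beta_l}{\pi i}\,\mathrm{p.v.}\!\int_Jw_{t_{l,+}}(x_+)f(x)dx\Big]\notag\\
&+\sum_l\Big[\beta_l^2\log|\widetilde\Theta(t_{l,+},t_{l,+})|+\mathcal A\beta_l\Big(\int_{b_k}^\infty w_{t_{l,+}}(\lambda)d\lambda-\frac{\pi i}2\Big)\Big]\notag\\
&+\sum_{j<l}\Big[\frac{\pi i}2(\alpha_l\beta_j-\alpha_j\beta_l)-\frac{\alpha_j\alpha_l}2\log|t_j-t_l|\notag\\
&\hspace{5cm}+2\beta_j\beta_l\log|\Theta(t_{l,+},t_{j,+})|\Big].\notag
\end{align}
The next result is \cite[Theorem 1.6]{CFWW}.

\begin{theorem}\label{th:FH}
Let $V$ be $k$-cut regular, $k\ge2$, and let $F$ and $\omega$ be as above. As $N\to\infty$,
\begin{multline}\label{eq:FH}
\frac{H_N(\omega Fe^{-NV})}{H_N(e^{-NV})}=e^{N\int gd\mu_V+\cQ(g)}\,\frac{\theta(N\Omega+\Upsilon(g))}{\theta(N\Omega)}\\
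\times\prod_{l=1}^pG_l\big(2\pi N\psi_V(t_l)\big)^{\Delta_l}(1+o(1)).
\end{multline}
\end{theorem}

When $p\ge1$ we replace \eqref{eq:CLT} by the Gaussian case of Charlier's one-cut theorem \cite[Theorem 1.1]{Cha}:
\begin{itemize}
\item[(C)] \emph{Formula \eqref{eq:FH}, with $\theta\equiv1$, holds when $V(x)=2x^2$ and $F=e^f$, where $f\in C_c^\infty(\R)$ is real, and analytic near $[-1,1]$.}
\end{itemize}
To compare with the notation of \cite{Cha}, note that in this case $\widetilde Q=1$, $\mathcal C_{\mathcal S}=\log2$, $\int_1^\infty w_{t_+}-\frac{\pi i}2=i\arcsin t$, and
\[
|\Theta(t_+,t'_+)|=\frac{1-tt'-\sqrt{(1-t^2)(1-t'^2)}}{|t-t'|},\qquad|\widetilde\Theta(t_+,t_+)|=\frac1{2(1-t^2)} .
\]
Statement (C) was proved by Riemann-Hilbert methods. It plays no part in the proof of Theorem \ref{th:main}. The hypotheses and error terms of both theorems are those of \cite{CFWW}. A separate result there gives the rate $\mathcal O(N^{-1})$ in \eqref{eq:FH} when $p=0$; we do not recover that rate.

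\subsection{The method: a literature overview}
The proof of Theorem \ref{th:main} in \cite{CFWW} uses a steepest descent analysis carried to subleading order, Fay's identities, an averaging of oscillatory terms along a deformation of $V$, and the analysis of a special potential built from Chebyshev polynomials. The proof of Theorem \ref{th:FH} there also uses a Painlev\'e V parametrix. None of these appears below.

The closest work in method is that of Shcherbina, and Step 1 is hers. She introduced the change of variables in \cite{Sh14} (see also \cite{BFG}), remarking that it applies to partition functions. In \cite{Sh13} she decoupled the intervals, and obtained an unevaluated Fredholm determinant times a lattice sum. In those papers the passage to the Gaussian limit rests on quantitative central limit theorems for growing complex test functions; in \cite{BG} it rests on loop equations at fixed filling fractions. We replace these estimates by the continuity argument of Section \ref{sec:limit}, which we have not seen elsewhere. It needs no rate of convergence, and for that reason it applies unchanged to singular symbols.

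Variance bounds like the one we use are well known; see \cite{Pastur,BD}. Similar Gaussian integrals occur for Coulomb gases on a curve or an arc \cite{Joh22,CJV}. The residue calculation of Step 3 is a rigorous form of the stress tensor method for twist fields \cite{DFMS,Zam}, and its outcome was predicted for formal matrix models in \cite{Che}.

\subsection{Outline of the remainder of the article}
In Section \ref{sec:overview} we change variables and deduce Theorem \ref{th:main} from three propositions. These are proved in Sections \ref{sec:dec}, \ref{sec:gauss} and \ref{sec:limit}. Section \ref{sec:FH} contains the proof of Theorem \ref{th:FH}. A reader interested only in Theorem \ref{th:main} can take $g=0$ throughout and omit Section \ref{sec:FH}.

\section{A change of variables and overview of the proofs}\label{sec:overview}

\subsection{Logarithmic energy}
For a signed measure $\eta$ we write $\eta(h)=\int hd\eta$ and
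\[
\En(\eta)=-\iint_{x\ne x'}\log|x-x'|\,d\eta(x)d\eta(x'),
\]
and we denote the associated bilinear form by $\En(\cdot,\cdot)$. Let $x_1,\dots,x_n$ be distinct, $M>0$, and $\eta=\sum_i\delta_{x_i}-M\mu_V$. Expanding $\En(\eta)$ gives
\begin{multline}\label{eq:split}
\prod_{i<j}(x_i-x_j)^2\prod_ie^{-MV(x_i)}\\
=\exp\Big(-M^2I_V(\mu_V)-M(n-M)\ell-\En(\eta)-M\sum_iU(x_i)\Big).
\end{multline}

Call a measure on $J$ \emph{admissible} if its density is $1/|y|$ times a function analytic near $J$. A non-zero admissible signed measure of total mass zero has positive energy \cite[Lemma I.1.8]{ST}. For $h$ analytic near $J$, let $\eta_h$ be the admissible measure with
\begin{equation}\label{eq:etah}
\eta_h(J)=0,\qquad-2\int\log|x-x'|\,d\eta_h(x')=h(x)+\text{const}\quad(x\in J).
\end{equation}
It is unique by positivity. For admissible $\eta$ of total mass zero we have $\eta(h)=2\En(\eta,\eta_h)$. Hence $\eta_h(h')=\eta_{h'}(h)$, and
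\begin{equation}\label{eq:square}
\eta(h)-\En(\eta)=\cQ(h)-\En(\eta-\eta_h),\qquad \cQ(h)=\tfrac12\eta_h(h).
\end{equation}
On $[-1,1]$, the classical expansion
\begin{equation}\label{eq:logT}
-\log|x-x'|=\log2+\sum_{r\ge1}\frac2rT_r(x)T_r(x')
\end{equation}
gives $\eta_h=\frac12\sum_rrh_rT_r\,\varrho_0$ and $\cQ_0(h)=\frac18\sum_rrh_r^2$, as in \eqref{eq:CLT}. Consequently
\begin{equation}\label{eq:Qadd}
\cQ_0(g+h)=\cQ_0(g)+\frac14\sum_{r\geq 1}rg_rh_r+\frac18\sum_{r\geq 1}rh_r^2
\end{equation}
for analytic $g$ and $h$.

For Theorem \ref{th:FH} we need three more facts: $\eta_h$ exists for every $k$, the definitions \eqref{eq:Q} and \eqref{eq:square} of $\cQ$ agree when $p=0$, and \eqref{eq:Qadd} remains true for singular $g$. They are proved in Section \ref{sec:reg}, which is independent of Sections \ref{sec:dec}--\ref{sec:limit}.

\subsection{Transport to the semicircle law}
We first discard the particles far from $J$.

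\begin{lemma}\label{le:loc}
Let $k\ge1$, $\nu=\omega Fe^{-NV}$, and let $I$ be a neighbourhood of $J$. Then $H_N(\1_I\nu)/H_N(\nu)\to1$.
\end{lemma}

\begin{proof}
One minus the ratio is at most the expected number of particles outside $I$. This number is $\int_{\R\setminus I}\max_PP(x)^2\,\nu(x)dx$, where $P$ runs over the real polynomials of degree less than $N$ with $\int P^2\nu=1$.

Fix $\varepsilon>0$. Let $x_0$ maximize $P^2e^{-NV}$ on $J$. It lies in an interval $J'\subset J$, of length depending only on $\varepsilon$ and $V$, on which $V$ varies by at most $\varepsilon$. By Markov's inequality for polynomials, $|P|\ge\frac12|P(x_0)|$ on a subinterval of $J'$ of length $cN^{-2}$. The integral of $\omega F$ over this subinterval is at least $c'N^{-C}$. Hence $P^2e^{-NV}\le e^{2\varepsilon N}$ on $J$ for large $N$, uniformly in $P$.

The maximum principle for the subharmonic function $\log|P(z)|-N\int\log|z-x|d\mu_V(x)$ on $\C\setminus J$ now gives $P^2e^{-NV}\le e^{2\varepsilon N-NU}$ on $\R$. We have $\inf_{\R\setminus I}U>0$, and $\omega Fe^{-N_0U}$ is integrable for some $N_0$. The lemma follows on taking $2\varepsilon<\inf_{\R\setminus I}U$.
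\end{proof}

\begin{lemma}\label{le:transport}
The increasing map $\varphi_j:[-1,1]\to J_j$ which carries $\mu_j\sigma$ to $\mu_V|_{J_j}$ extends analytically to a neighbourhood of $[-1,1]$. On the real points of this neighbourhood, $\varphi_j'>0$ and $U\circ\varphi_j=\mu_jU_0$.
\end{lemma}

\begin{proof}
In the interior both densities are positive and analytic, so only the endpoints need attention. By \eqref{eq:psi} and regularity there is a function $\Phi$, analytic near $b_j$ with $\Phi(b_j)=0<\Phi'(b_j)$, such that
\[
\pi\mu_V([x,b_j])=(-\Phi(x))^{3/2}\quad(x<b_j),\qquad U(x)=2\Phi(x)^{3/2}\quad(x>b_j).
\]
Let $\Phi_0$ be the corresponding function for $\sigma$ and $U_0$ at $1$. Then $\varphi_j=\Phi^{-1}(\mu_j^{2/3}\Phi_0)$ to the left of $1$, and this formula gives the required extension. The point $a_j$ is treated in the same way.
\end{proof}

Let $E(\delta)=\{\cos t:|\Im t|\le\delta\}$. This is a filled ellipse around $[-1,1]$, on which $|T_r|\le e^{\delta r}$. Fix $\delta>0$ and $L=\cosh(\delta/2)$, with $\delta$ so small that $\varphi_j$ and $f\circ\varphi_j$ are analytic near $E(4\delta)$, that $\Re\varphi_j'>0$ there, that the sets $\varphi_j(E(4\delta))$ are disjoint, and that $U\circ\varphi_j=\mu_jU_0$ on $[-L,L]$. Then $\varphi_j$ is injective on $E(4\delta)$, and the kernels
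\[
\mathcal L_{jj}(x,x')=\log\frac{\varphi_j(x)-\varphi_j(x')}{x-x'},\qquad \mathcal L_{ij}(x,x')=\log|\varphi_i(x)-\varphi_j(x')|\quad(i\ne j)
\]
extend analytically from $[-L,L]^2$ to a neighbourhood of $E(4\delta)^2$.

We identify a $k$-tuple $\xi=(\xi_j)$ of signed measures on $[-L,L]$ with its moments $\xi_{j,r}=\xi_j(T_r)$, $r\ge0$. It is then an element of the real Hilbert space $\Hil$ with norm
\[
\|\xi\|^2=\sum_{j=1}^k\sum_{r\ge0}e^{-4\delta r}\xi_{j,r}^2 .
\]
For $s\in[0,1]$ define
\[
Q_s(\xi)=\sum_{i,j=1}^k\iint\mathcal L_{ij}(sx,sx')\,d\xi_i(x)d\xi_j(x').
\]
The Chebyshev coefficients of these kernels and of their $s$-derivatives are $\mathcal O(e^{-4\delta(r+r')})$. So $Q_s$ extends to a bounded quadratic form on $\Hil$, depending smoothly on $s\in[0,1]$. Note that $Q_0(\xi)$ depends only on the masses $m_j=\xi_{j,0}$.

For $s>0$ let $\varphi_j^s(x)=\varphi_j(sx)$, and write $\varphi^s_*\xi$ for the sum of the images of the $\xi_j$ under the $\varphi_j^s$. Suppose that each $\xi_j$ is an admissible measure on $[-1,1]$ plus finitely many distinct unit atoms $x_{j,i}$, possibly none. Then
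\begin{equation}\label{eq:change}
-\En(\varphi^s_*\xi)+\sum_{j,i}\log(\varphi_j^s)'(x_{j,i})=-\sum_j\En(\xi_j)+|m|^2\log s+Q_s(\xi).
\end{equation}
Indeed, $\log|\varphi_j^s(x)-\varphi_j^s(x')|-\log|x-x'|=\log s+\mathcal L_{jj}(sx,sx')$. On the diagonal, which is omitted in $\En$ but not in $Q_s$, the right-hand side equals $\log(\varphi^s_j)'(x)$. Thus the Jacobian is exactly the missing diagonal term.

\subsection{An exact formula}
Put $g_j=g\circ\varphi_j$. Since $\mathcal L_{jj}$ is analytic, $g_j=f_j+\log\omega_j$, where $f_j$ is analytic near $[-L,L]$ and $\omega_j$ has the singularities $(\alpha_l,\beta_l)$ at the points $\varphi_j^{-1}(t_l)$ with $t_l\in J_j$. For such $l$ let $d_l=\varphi_j'(\varphi_j^{-1}(t_l))$. Define
\begin{gather*}
C_N=(2\pi)^Ne^{k\zeta'(-1)}\prod_{j=1}^k(N\mu_j)^{-1/12}\prod_{l=1}^pG_l\big(2\pi N\psi_V(t_l)d_l\big)^{\Delta_l},\\
\Lambda_N=\Big\{m\in\R^k:\ \sum_jm_j=0,\ \ n_j:=N\mu_j+m_j\in\Z\text{ for all }j\Big\}.
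\end{gather*}
Given $m\in\Lambda_N$ and points $x_{j,i}\in[-L,L]$, $1\le i\le n_j$, let $\xi_j=\sum_i\delta_{x_{j,i}}-N\mu_j\sigma$. Let $\kappa_{N,m}$ be the image in $\Hil$ of the product measure
\begin{equation}\label{eq:kappaN}
\frac1{C_N}\prod_{j=1}^k\frac1{n_j!}\exp\Big(-\En(\xi_j)-N\mu_j\sum_iU_0(x_{j,i})+\xi_j(g_j)\Big)\prod_idx_{j,i},
\end{equation}
with $\kappa_{N,m}=0$ if some $n_j<0$. For $s\in(0,1]$ put
\[
\Pi_{N,s}=\sum_{m\in\Lambda_N}s^{|m|^2}e^{Q_s}\kappa_{N,m},\qquad \Prob_{N,s}=\Pi_{N,s}/\Pi_{N,s}(\Hil).
\]

Take $I=\bigcup_j\varphi_j([-L,L])$. In \eqref{eq:H}, sort the particles according to the component of $I$ in which they lie, and change variables by the $\varphi_j$. By \eqref{eq:split}, Lemma \ref{le:transport} and \eqref{eq:change},
\begin{equation}\label{eq:exact}
H_N(\1_I\omega Fe^{-NV})=e^{-N^2I_V(\mu_V)+N\mu_V(g)}\,C_N\,\Pi_{N,1}(\Hil).
\end{equation}
Formula \eqref{eq:change} also shows that, for every $s\in(0,1]$, the points $\varphi_j^s(x_{j,i})$ form under $\Prob_{N,s}$ an ensemble of the type \eqref{eq:H}. Its weight is supported on $\bigcup_j\varphi_j^s([-L,L])$, and is given by
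\begin{equation}\label{eq:nus}
\log\nu_s(\varphi_j^s(x))=g_j(x)-N\mu_jU_0(x)-2N\sum_i\mu_i\int\log|\varphi_j^s(x)-\varphi_i^s(x')|\,d\sigma(x').
\end{equation}

\subsection{Partition function asymptotics: proof of Theorem \ref{th:main}}
Let $X_{j,r}$, $r\ge1$, be independent standard normal variables. Let $\gamma_m$ be the law on $\Hil$ of
\[
\xi_{j,0}=m_j,\qquad\xi_{j,r}=\tfrac r4g_{j,r}+\tfrac{\sqrt r}2X_{j,r}\quad(r\ge1),
\]
and define
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa_m=2^{-|m|^2}\exp\Big(\sum_j\big(m_j\varrho_0(g_j)+\cQ_0(g_j)\big)\Big)\gamma_m,\\
\Pi^\infty_{N,s}=\sum_{m\in\Lambda_N}s^{|m|^2}e^{Q_s}\kappa_m .
\end{gathered}
\end{equation}

\begin{proposition}\label{pr:dec}
If $m^{(N)}\in\Lambda_N$ converges to $m$ along a sequence $N\to\infty$, then $\kappa_{N,m^{(N)}}\to\kappa_m$ weakly on $\Hil$ along that sequence.
\end{proposition}

\begin{proposition}\label{pr:gauss}
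If $p=0$, then
\[
\Pi^\infty_{N,1}(\Hil)=2^{k/8}\mathcal X^{1/8}\prod_{j=1}^k\big(\varphi_j'(1)\varphi_j'(-1)\big)^{1/16}\;e^{\cQ(g)}\,\frac{\theta(N\Omega+\Upsilon(g))}{\theta(0)} .
\]
\end{proposition}

\begin{proposition}\label{pr:limit}
As $N\to\infty$, $\Pi_{N,1}(\Hil)/\Pi^\infty_{N,1}(\Hil)\to1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $x\to\pm1$ in $\psi_V(\varphi_j(x))\varphi_j'(x)=\frac2\pi\mu_j\sqrt{1-x^2}$. This gives $\tilde\psi(\varphi_j(\pm1))\,\varphi_j'(\pm1)^{3/2}=2^{3/2}\mu_j$, and so
\[
\big(\varphi_j'(1)\varphi_j'(-1)\big)^{1/16}=2^{1/8}\mu_j^{1/12}\big(\tilde\psi(a_j)\tilde\psi(b_j)\big)^{-1/24}.
\]
Now take $g=0$ and combine Lemma \ref{le:loc}, \eqref{eq:exact} and Propositions \ref{pr:gauss} and \ref{pr:limit}. The powers of $\mu_j$ cancel against those in $C_N$, and the theorem follows.
\end{proof}

\section{Analysis of the decoupled ensembles}\label{sec:dec}

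\subsection{A variance bound}

\begin{lemma}\label{le:var}
There is a constant $C$, independent of $N,m,s,j,r$, such that $\Var\xi_{j,r}\le Ce^{2\delta r}$ both under $\Prob_{N,s}$ and under $\kappa_{N,m}/\kappa_{N,m}(\Hil)$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the ensemble with a weight $\nu$ of compact support $S$. It is determinantal, and its kernel is the orthogonal projection $\mathsf P$ of $L^2(\nu)$ onto the polynomials of degree less than $n$. Hence the variance of $\sum_ih(\lambda_i)$ is the squared Hilbert-Schmidt norm of $(1-\mathsf P)h\mathsf P$. For $h(x)=1/(z-x)$ this operator annihilates the polynomials divisible by $z-x$, so it has rank at most one. Therefore
\begin{equation}\label{eq:resolvent}
\Var\sum_i\frac1{z-\lambda_i}\le\operatorname{dist}(z,S)^{-2}.
\end{equation}
Apply this to the weight \eqref{eq:nus}. Up to an additive constant,
\[
\xi_{j,r}=\oint_{\partial E(\delta)}T_r(u)\,(\varphi_j^s)'(u)\sum_{i=1}^N\frac1{\varphi_j^s(u)-\lambda_i}\,\frac{du}{2\pi i}.
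\]
On the contour we have $|T_r|\le e^{\delta r}$, $|(\varphi_j^s)'|\le Cs$ and $\operatorname{dist}(\varphi_j^s(u),S)\ge cs$. This proves the first case. By \eqref{eq:split}, each factor of \eqref{eq:kappaN} is an ensemble on $[-L,L]$, and the same argument applies with the identity in place of $\varphi_j^s$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:dec}}
Both measures are products over $j$. We consider one factor and drop the index $j$ from $\xi_j,g_j,m_j,n_j$. Put $M=N\mu_j$, so that $n=M+m$. Let $h$ be real analytic near $[-L,L]$. By \eqref{eq:split} for the potential $2x^2$, the integral of $e^{\xi(h)}$ against the $j$th factor of the product in \eqref{eq:kappaN} is
\begin{equation}\label{eq:Laplace}
e^{M^2I_0+Mm\ell_0-M\sigma(g+h)}\,H_n\big(\1_{[-L,L]}\,e^{g+h+2mx^2}e^{-2nx^2}\big).
\end{equation}

We apply \eqref{eq:GUE} and \eqref{eq:CLT}, or (C) if there are singularities. Lemma \ref{le:loc} allows us to cut off the analytic part of the exponent smoothly outside $[-L,L]$ in order to do so. Since $\sigma(2x^2)=\frac12$, the determinant in \eqref{eq:Laplace} equals
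\[
c_j\exp\Big(-n^2I_0+n\sigma(g+h)+\frac{nm}2+\cQ_0(g+h+2mx^2)+o(1)\Big),
\]
where
\[
c_j=(2\pi)^nn^{-1/12}e^{\zeta'(-1)}\prod_{t_l\in J_j}G_l\big(2\pi n\psi_V(t_l)d_l/\mu_j\big)^{\Delta_l},\qquad \prod_jc_j\sim C_N .
\]
This holds as $n\to\infty$ for each fixed real $m$. It then holds locally uniformly in $m$, because the logarithm of the determinant is convex in $m$.

By \eqref{eq:Qadd} and $\varrho_0-\sigma=T_2\varrho_0$,
\[
\cQ_0(g+h+2mx^2)=\cQ_0(g+h)+m(\varrho_0-\sigma)(g+h)+m^2/4 .
\]
Inserting the values of $I_0$ and $\ell_0$, we find that \eqref{eq:Laplace} equals
\[
c_j\exp\big(-m^2\log2+m\varrho_0(g+h)+\cQ_0(g+h)+o(1)\big).
\]
By \eqref{eq:Qadd} again, the exponential converges to the Laplace transform of the $j$th factor of $\kappa_m$. Thus the total masses and the finite-dimensional distributions converge.

It remains to prove tightness. By Jensen's inequality, $\E\,\xi(h)$ stays bounded for each $h$. The uniform boundedness principle, on the space of bounded analytic functions in the interior of $E(\delta)$ that are real on $\R$, gives $|\E\,\xi(T_r)|\le Ce^{\delta r}$. With Lemma \ref{le:var}, this shows that $\E\sum_re^{-3\delta r}\xi(T_r)^2$ is bounded. The sublevel sets of this sum are compact for the norm of $\Hil$. \qed

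\section{Analysis of the Gaussian integral}\label{sec:gauss}

\subsection{Completing the square}\label{sec:square}
Let $\xi(m,X)$ be the vector with entries $\xi_{j,0}=m_j$ and $\xi_{j,r}=\frac{\sqrt r}2X_{j,r}$. Define a symmetric operator $K_s$ on $\ell^2$ by $Q_s(\xi(0,X))=\frac12\langle X,K_sX\rangle$. Its entries are $\mathcal O(e^{-3\delta(r+r')})$, it is smooth in $s\in[0,1]$ for the trace norm, and $K_0=0$.

Exponentially decaying sequences $X$ correspond precisely to the admissible measures $\xi_j=(m_j+2\sum_{r\ge1}\xi_{j,r}T_r)\varrho_0$. Hence they correspond to the admissible measures $\eta=\varphi^s_*\xi$ on $J^s=\bigcup_j\varphi_j([-s,s])$ which give mass $m_j$ to the $j$th interval. By \eqref{eq:logT} and \eqref{eq:change},
\begin{equation}\label{eq:energyX}
\En(\eta)=|m|^2\log(2/s)+\tfrac12|X|^2-Q_s(\xi(m,X)).
\end{equation}
An eigenvector of $K_s$ with non-zero eigenvalue decays exponentially. So \eqref{eq:energyX} with $m=0$, and positivity of the energy, show that all eigenvalues of $K_s$ are less than $1$. By compactness, $(1-K_s)^{-1}$ is bounded uniformly in $s\in[0,1]$.

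Put $Z_s=\det(1-K_s)^{-1/2}$. For standard normal $X$ and $c\in\ell^2$, diagonalizing $K_s$ gives
\begin{equation}\label{eq:gaussint}
\E\,e^{\frac12\langle X,K_sX\rangle+\langle c,X\rangle}=Z_s\exp\max_{Y\in\ell^2}\Big(\langle c,Y\rangle-\tfrac12\langle Y,(1-K_s)Y\rangle\Big).
\end{equation}
The tilted law is Gaussian, with covariance $(1-K_s)^{-1}$ and with mean equal to the maximizer $Y=(1-K_s)^{-1}c$. Since $Y=c+K_sY$, the maximizer decays exponentially if $c$ does.

Suppose that $g$ is analytic in some neighbourhood of $J$, however small. Then $\kappa_m$ is the law of $\xi(m,X)$ multiplied by $2^{-|m|^2}\exp\sum_j\xi_j(g_j)$. By \eqref{eq:energyX} and \eqref{eq:gaussint},
\begin{equation}\label{eq:max}
s^{|m|^2}\int e^{Q_s}d\kappa_m=Z_s\exp\max_\xi\Big(\sum_j\xi_j(g_j)-\En(\varphi^s_*\xi)\Big),
\end{equation}
where the maximum is over admissible $\xi_j$ with masses $m_j$.

For general $g$, the measure $\gamma_m$ is the law of $\xi(m,X)+b$, where $b=(rg_{j,r}/4)\in\Hil$. Expanding $Q_s(\xi(m,X)+b)$ and applying \eqref{eq:gaussint}, we see that $\int e^{Q_s}d\gamma_m$ is a positive continuous function of $(s,m,b)\in[0,1]\times\R^k\times\Hil$.

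\begin{lemma}\label{le:tight}
As $R\to\infty$, $\Pi^\infty_{N,s}(\|\xi\|>R)/\Pi^\infty_{N,s}(\Hil)\to0$ uniformly in $N$ and $s\in(0,1]$.
\end{lemma}

\begin{proof}
The expansion just mentioned shows that the $m$th term of $\Pi^\infty_{N,s}$ has mass $\exp(-e_s(m)+\mathcal O(1+|m|))$, and that $\E\|\xi\|^2=\mathcal O(1+|m|^2)$ once this term is normalized. Here $e_s$ is a quadratic form which does not depend on $g$, and $e_s(m)+|m|^2\log s$ is continuous in $s\in[0,1]$.

By \eqref{eq:max} with $g=0$, $e_s(m)$ is the energy of an admissible measure with masses $m$. So $e_s$ is positive definite on $\{\sum_jm_j=0\}$ for each $s>0$. Consequently, on this hyperplane,
\[
c|m|^2\le e_s(m)/(1-\log s)\le C|m|^2,\qquad s\in(0,1].
\]
The set $\Lambda_N$ contains a point $m_*$ with $|m_*|^2\le k$. When $c|m|^2\ge Ck$, the mass of the $m$th term divided by that of the $m_*$th is therefore at most $\exp(-c|m|^2+\mathcal O(1+|m|))$. Summing over $m$ proves the lemma.
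\end{proof}

\subsection{Evaluation of residues and integration in $s$}
In this subsection $y$ and the endpoints $q$ are those of $J^s$. Let $\Gamma_i=\varphi_i(\partial E(4\delta))$, oriented counterclockwise, and let
\[
\boldsymbol B=\Big(\oint_{\Gamma_i}\frac{\lambda^{l-1}}{y(\lambda)}\frac{d\lambda}{2\pi i}\Big)_{i,l=1}^{k-1}.
\]
This matrix is real. It is invertible, because a non-zero real polynomial of degree at most $k-2$ cannot change sign in $k-1$ disjoint intervals.

\begin{lemma}\label{le:det}
For $s\in(0,1]$,
\begin{equation}\label{eq:Z}
Z_s=2^{k/8}\prod_{j=1}^k\big((\varphi_j^s)'(1)(\varphi_j^s)'(-1)\big)^{1/16}\prod_{q<q'}(q'-q)^{-1/8}\,|\det\boldsymbol B|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1: a differential identity.} Define an analytic function $v$ inside the contours $\Gamma_j$ by $v\circ\varphi_j^s=\partial_s\varphi_j^s$, and let $\Sigma=\bigcup_j\varphi_j^s(\partial E(3\delta))$. For $\lambda=\varphi_i^s(x)$ and $\lambda'=\varphi_j^s(x')$ inside $\Sigma$,
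\[
\partial_s\mathcal L_{ij}(sx,sx')+\frac{\delta_{ij}}s=\frac{v(\lambda)-v(\lambda')}{\lambda-\lambda'}=\oint_\Sigma\frac{v(z)}{(z-\lambda)(z-\lambda')}\frac{dz}{2\pi i}.
\]
Let $X$ be a centred Gaussian sequence with covariance $(1-K_s)^{-1}$, let $\xi=\xi(0,X)$, and let $\mathcal G(z)=\sum_j\xi_j\big((z-\varphi_j^s)^{-1}\big)$. The masses of $\xi$ vanish, so the term $\delta_{ij}/s$ does not contribute, and
\begin{equation}\label{eq:DI}
\partial_s\log Z_s=\tfrac12\operatorname{Tr}\big((1-K_s)^{-1}\partial_sK_s\big)=\oint_\Sigma v(z)\,\E[\mathcal G(z)^2]\frac{dz}{2\pi i}.
\end{equation}

\underline{Step 2: the covariance.} Write $\mathcal G(z)=\langle c,X\rangle$. Then $\E[\mathcal G(z)\mathcal G(\lambda)]$ is the Cauchy transform $\int(\lambda-x)^{-1}d\eta(x)$ of the complex measure $\eta$ corresponding to $(1-K_s)^{-1}c$. By \eqref{eq:energyX}, $\eta$ is the unique critical point of $\eta((z-\cdot)^{-1})-\En(\eta)$ among admissible measures with mass zero on every interval. In other words, $2\int\log|x-x'|d\eta(x')+(z-x)^{-1}$ is constant on each interval of $J^s$.

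For $z$ inside one of $\Gamma_1,\dots,\Gamma_k$, let $\mathsf p_z$ be the polynomial of degree at most $k-2$ such that
\begin{equation}\label{eq:pz}
\oint_{\Gamma_i}\Big(\frac1{\lambda-z}-\mathsf p_z(\lambda)\Big)\frac{d\lambda}{y(\lambda)}=0,\qquad1\le i\le k-1 .
\end{equation}
It depends analytically on $z$. We claim that
\[
\E[\mathcal G(z)\mathcal G(\lambda)]=\frac1{2y(\lambda)}\,\partial_z\Big(\frac{y(z)-y(\lambda)}{\lambda-z}-y(z)\mathsf p_z(\lambda)\Big).
\]
The right-hand side is analytic in $\lambda\in\C\setminus J^s$, is $\mathcal O(\lambda^{-2})$ at infinity, and is the Cauchy transform of an admissible measure. By \eqref{eq:pz} and the decay at infinity, this measure has mass zero on every interval. The two boundary values on $J^s$ add up to $-(\lambda-z)^{-2}$, which is the derivative of the condition above. This proves the claim.

Letting $\lambda\to z$, we obtain
\[
\E[\mathcal G(z)^2]=-\frac{y''(z)}{4y(z)}-\frac{y'(z)}{2y(z)}\mathsf p_z(z)-\frac12(\partial_z\mathsf p_z)(z).
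\]
The last term is analytic inside $\Sigma$. Since $y'/y=\frac12\sum_q(z-q)^{-1}$, the first two terms add up to
\[
\frac1{16}\sum_q\frac1{(z-q)^2}-\frac18\sum_{q<q'}\frac1{(z-q)(z-q')}-\frac14\sum_q\frac{\mathsf p_z(z)}{z-q}.
\]
Hence \eqref{eq:DI} becomes
\begin{equation}\label{eq:residues}
\partial_s\log Z_s=\sum_q\Big[\frac{v'(q)}{16}-\frac{v(q)}8\sum_{q'\ne q}\frac1{q-q'}-\frac{v(q)}4\mathsf p_q(q)\Big].
\end{equation}

\underline{Step 3: integration.} For $q=\varphi_j^s(\pm1)$ we have $v(q)=\partial_sq$ and $v'(q)=\partial_s\log(\varphi_j^s)'(\pm1)$. For a polynomial $P$ of degree at most $k-2$, we have $\partial_q(P/y)=P/(2(\lambda-q)y)$. By \eqref{eq:pz}, this function has the same integrals over $\Gamma_1,\dots,\Gamma_{k-1}$ as $DP/(2y)$, where
\[
DP(\lambda)=\frac{P(\lambda)-P(q)}{\lambda-q}+P(q)\mathsf p_q(\lambda).
\]
Thus $\partial_q\boldsymbol B=\frac12\boldsymbol BD$. The first part of $D$ lowers the degree, so
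\[
\partial_q\log|\det\boldsymbol B|=\tfrac12\operatorname{Tr}D=\tfrac12\mathsf p_q(q).
\]
By \eqref{eq:residues}, the two sides of \eqref{eq:Z} therefore have the same logarithmic derivative in $s$.

\underline{Step 4: the limit $s\to0$.} Since $K_0=0$, we have $Z_s\to1$. Let $z_j=\varphi_j(0)$ and $\mathcal V=\prod_{i<j}(z_j-z_i)$. Then
\[
(\varphi_j^s)'(\pm1)\sim s\varphi_j'(0),\qquad\prod_{q<q'}(q'-q)\sim\mathcal V^4\prod_j2s\varphi_j'(0).
\]
Also $\boldsymbol B_{il}\to z_i^{l-1}/\prod_{j\ne i}(z_i-z_j)$, and so $|\det\boldsymbol B|\to1/\mathcal V$ by Vandermonde's formula. Hence the right-hand side of \eqref{eq:Z} tends to $1$ as well.
\end{proof}

\subsection{Proof of Proposition \ref{pr:gauss}}
Let $s=1$, and let $\chi_j$ be the indicator function of $J_{j+1}\cup\dots\cup J_k$. The measure $-u'_{j,+}dx/(\pi i)$ has Cauchy transform $u_j'$ and total mass zero. Its logarithmic potential is constant on each interval, so by \eqref{eq:Anorm} it equals $\eta_{\chi_j}$. Therefore, by \eqref{eq:tau} and the definition of $\Upsilon$,
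\[
\eta_{\chi_j}(\chi_i)=\frac{\Im\tau_{ij}}{2\pi},\qquad\eta_g(\chi_j)=\eta_{\chi_j}(g)=\Upsilon_j(g).
\]

Consider the admissible measures $\eta$ of total mass zero with a prescribed vector $\mathsf v=(\eta(\chi_i))_{i=1}^{k-1}$. One of them is $\sum_jc_j\eta_{\chi_j}$, with $c=2\pi(\Im\tau)^{-1}\mathsf v$. It is $\En$-orthogonal to its difference from any other, so it has the least energy, namely $\frac12c^T\mathsf v=\pi\mathsf v^T(\Im\tau)^{-1}\mathsf v$. By \eqref{eq:square} and \eqref{eq:max}, it follows that
\begin{equation}\label{eq:mterm}
\int e^{Q_1}d\kappa_m=Z_1\exp\big(\cQ(g)-\pi\mathsf v^T(\Im\tau)^{-1}\mathsf v\big),\qquad \mathsf v_j=\sum_{l>j}m_l-\Upsilon_j(g).
\end{equation}

As $m$ runs over $\Lambda_N$, $\mathsf v$ runs over $\Z^{k-1}-N\Omega-\Upsilon(g)$. Poisson summation gives
\[
\Pi^\infty_{N,1}(\Hil)=Z_1(\det\Im\tau)^{1/2}e^{\cQ(g)}\theta(N\Omega+\Upsilon(g)).
\]
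By \eqref{eq:Anorm} and \eqref{eq:tau}, $\det\Im\tau=|\det\boldsymbol B/\det\boldsymbol A|$. When we insert \eqref{eq:Z}, the factor $\det\boldsymbol B$ cancels. Finally, \eqref{eq:Thomae} gives
\[
\prod_{q<q'}(q'-q)^{-1/8}\,|\det\boldsymbol A|^{-1/2}=\mathcal X^{1/8}/\theta(0),
\]
which completes the proof. \qed

\section{Passing to the Gaussian limit}\label{sec:limit}

In this section we prove Proposition \ref{pr:limit}. The function $e^{Q_1}$ is unbounded, so the point is to exclude mass far from the origin of $\Hil$.

\underline{Step 1: bounded sets.} Let $\chi$ be a continuous function on $[0,\infty)$ with compact support. We claim that, uniformly in $s\in(0,1]$,
\begin{equation}\label{eq:vague}
\int\chi(\|\xi\|)\,d\Pi_{N,s}=\int\chi(\|\xi\|)\,d\Pi^\infty_{N,s}+o\big(\Pi^\infty_{N,s}(\Hil)\big).
\end{equation}
Since $|m|\le\|\xi\|$, only a bounded set of $m$ contributes. The functions $\chi(\|\xi\|)e^{Q_s(\xi)}$ are bounded and continuous, and they depend continuously on $s\in[0,1]$ in the supremum norm. Apply Proposition \ref{pr:dec} along subsequences on which $(m,s)$ converges. It shows that the $m$th terms of the two integrals differ by $o(s^{|m|^2})$, uniformly. By Section \ref{sec:square}, the $m$th term of $\Pi^\infty_{N,s}$ has mass at least $cs^{|m|^2}$. This proves \eqref{eq:vague}.

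\underline{Step 2: the choice of a radius.} Fix $\varepsilon\in(0,\frac1{12})$ and put $P_N(s)=\Prob_{N,s}(\|\xi\|\le R)$. We can choose $R$ so that the following hold for all large $N$ and all $s\in(0,1]$:
\begin{itemize}
\item[(i)] $\Pi^\infty_{N,s}(\|\xi\|>R-1)\le\varepsilon\,\Pi^\infty_{N,s}(\Hil)$;
\item[(ii)] $\E\|\xi-\xi'\|^2\le\varepsilon R^2$ for independent samples $\xi,\xi'$ of $\Prob_{N,s}$;
\item[(iii)] $\lim_{s\downarrow0}P_N(s)\ge\frac34$.
\end{itemize}
Indeed, (i) follows from Lemma \ref{le:tight} and (ii) from Lemma \ref{le:var}. For (iii), fix $N$. Then $\Pi_{N,s}$ is a finite sum of measures with bounded support, and $Q_0$ depends only on $m$. So as $s\downarrow0$, $\Prob_{N,s}$ converges in total variation to a mixture of the normalized $\kappa_{N,m}$ with $|m|$ minimal. Such $m$ satisfy $|m|^2\le k$, and these measures are tight as $N\to\infty$ by Proposition \ref{pr:dec}.

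\underline{Step 3: continuity in $s$.} By \eqref{eq:vague} and (i), uniformly in $s$,
\begin{equation}\label{eq:ball}
1-\varepsilon-o(1)\le\frac{\Pi_{N,s}(\|\xi\|\le R)}{\Pi^\infty_{N,s}(\Hil)}\le1+o(1),
\end{equation}
and $\Pi_{N,s}(R<\|\xi\|<2R)\le(\varepsilon+o(1))\Pi^\infty_{N,s}(\Hil)$. Hence $\Prob_{N,s}(R<\|\xi\|<2R)\le2\varepsilon$ for all large $N$ and all $s$.

If $\|\xi\|\le R$ and $\|\xi'\|\ge2R$, then $\|\xi-\xi'\|\ge R$. So (ii) gives $P_N(s)(1-P_N(s)-2\varepsilon)\le\varepsilon$, and therefore
\[
P_N(s)\big(1-P_N(s)\big)\le3\varepsilon<\tfrac14,\qquad s\in(0,1].
\]
In particular, the continuous function $P_N$ never takes the value $\frac12$. By (iii) it exceeds $\frac12$ near $s=0$, so it does at $s=1$. The last inequality then gives $P_N(1)\ge1-6\varepsilon$. Together with \eqref{eq:ball}, this yields
\[
1-\varepsilon-o(1)\le\frac{\Pi_{N,1}(\Hil)}{\Pi^\infty_{N,1}(\Hil)}\le\frac{1+o(1)}{1-6\varepsilon}.
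\]
Since $\varepsilon$ is arbitrary, Proposition \ref{pr:limit} follows. The proof of Theorem \ref{th:main} is now complete. \qed

\section{Ratio asymptotics for Fisher-Hartwig symbols}\label{sec:FH}

Propositions \ref{pr:dec} and \ref{pr:limit} allow singular symbols, so no further large $N$ analysis is needed. It remains to identify \eqref{eq:Q} as a renormalized energy. As in \cite{CFWW}, we move the singularities off the real line, but we do so only inside the Gaussian integral.

\subsection{The quadratic form $\cQ$}\label{sec:reg}
Here $k\ge1$. For $z_1,\dots,z_p$ in the upper half plane, put
\[
A_l(x)=\log|x-z_l|,\qquad S_l(x)=-2\arg(x-z_l)-\pi,
\]
with $\arg(x-z_l)\in(-\pi,0)$, and put $\log\omega^{\mathbf z}=\sum_l(\alpha_lA_l+i\beta_lS_l)$. This function is real analytic on $\R$. As $\mathbf z=(z_l)\to(t_l)$, it converges to $\log\omega$ in $L^1(J,dx/|y|)$.

\begin{lemma}\label{le:reg}
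{\rm(a)} For $f$ real analytic near $J$, the measure $\eta_f$ exists, and $\frac12\eta_f(f)$ equals the first term of \eqref{eq:Q}.

{\rm(b)} Let $\mathbf z\to(t_l)$, and let $f^{\mathbf z}$ be real analytic functions converging to $f$ uniformly in a complex neighbourhood of $J$. Then
\[
\cQ(f^{\mathbf z}+\log\omega^{\mathbf z})+\sum_l\Delta_l\log(2\Im z_l)\to\cQ(f+\log\omega).
\]
In particular, \eqref{eq:Qadd} holds for singular $g$.
\end{lemma}

\begin{proof}
Let $d\varrho=-\widetilde Q\,dx/(\pi iy_+)$ on $J$. This measure has Cauchy transform $\widetilde Q/y$ and mass one. By the definitions of $\widetilde Q$ and $\mathcal C_{\mathcal S}$, we have $\int\log|x-x'|d\varrho(x')=-\mathcal C_{\mathcal S}$ for all $x\in J$. For $z\notin\R$, the measure
\[
\eta^z=\frac\varrho2-\frac{w_z(x_+)dx}{2\pi i}
\]
has Cauchy transform
\[
\mathcal C_z(\lambda)=\frac12\Big(w_z(\lambda)-\frac1{\lambda-z}+\frac{\widetilde Q(\lambda)}{y(\lambda)}\Big).
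\]
This function is $\mathcal O(\lambda^{-2})$ at infinity. The functions $w_z$ and $\widetilde Q/y$ change sign across $J$ and have integral zero over the gaps. Hence $\eta^z$ solves \eqref{eq:etah} for $h(x)=\log(x-z)$.

\underline{Proof of (a).} The jump of $w_z$ as $z$ crosses a gap does not depend on $z$, so $W$ is analytic in $z$ across $\R\setminus J$. Since $\partial_z\log(x-z)=1/(z-x)$, Cauchy's formula shows that $\eta_f=\oint_\Gamma f(z)\partial_z\eta^z\frac{dz}{2\pi i}$. With $\widetilde\Gamma$ inside $\Gamma$, we get
\[
\eta_f(f)=\oint_\Gamma\oint_{\widetilde\Gamma}\frac12\Big(W(z,\lambda)-\frac1{(\lambda-z)^2}\Big)f(z)f(\lambda)\frac{d\lambda}{2\pi i}\frac{dz}{2\pi i}.
\]
The term $(\lambda-z)^{-2}$ integrates to zero. The whole integrand is analytic at $\lambda=z$, so the order in which the contours are nested does not matter.

\underline{Proof of (b): terms involving some $\alpha_l$.} By \eqref{eq:w}, as $z_l\to t_l$,
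\begin{equation}\label{eq:wlocal}
w_{z_l}(x_+)=\frac1{x-z_l}+\frac{r_l(x)+o(1)}{|y(x)|}
\end{equation}
uniformly on $J$, where $r_l$ is real and continuous. Let $P_l(x)=\frac1\pi\Im\frac1{x-z_l}$ be the Poisson kernel. Then, on $J$,
\[
\eta_{A_l}=\Re\eta^{z_l}=\tfrac12(\varrho-P_l\,dx)+o(1)\,dx/|y| .
\]
Poisson's formula for $\log(x-\bar z_l)$ gives $\int_\R P_lA_l=\log(2\Im z_l)$ and $\int_\R P_lS_l=0$. Hence, up to errors $o(1)$,
\begin{gather*}
\eta_{A_l}(f^{\mathbf z})=\tfrac12\big(\varrho(f)-f(t_l)\big),\qquad
\eta_{A_l}(A_l)=-\tfrac12\big(\mathcal C_{\mathcal S}+\log(2\Im z_l)\big),\\
\eta_{A_l}(A_j)=-\tfrac12\big(\mathcal C_{\mathcal S}+\log|t_j-t_l|\big)\quad(j\ne l),\\
\eta_{A_l}(S_j)=\tfrac\pi2\big(2\varrho((-\infty,t_j])-1-\sgn(t_j-t_l)\big)\quad(\sgn0=0).
\end{gather*}

To identify the last line, we compute the constant in \eqref{eq:etah} for $\eta^z$ in two ways. Integrating against $\varrho$ gives $-\varrho(\log(\cdot-z))$. Evaluating at $x=b_k$, where the left-hand side of \eqref{eq:etah} is $2\int_{b_k}^\infty\mathcal C_z$, gives $\int_{b_k}^\infty w_z+\mathcal C_{\mathcal S}$. Letting $z\to t_{j,+}$, we find
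\[
\pi i\,\varrho((-\infty,t_j])=\int_{b_k}^\infty w_{t_{j,+}}(\lambda)d\lambda .
\]

\underline{Proof of (b): the remaining terms.} We have
\[
\eta_{S_l}=-2\Im\eta^{z_l}=-\frac1\pi\Re w_{z_l}(x_+)dx .
\]
So by \eqref{eq:wlocal},
\[
\eta_{S_l}(f^{\mathbf z})=-\frac1\pi\,\mathrm{p.v.}\!\int_Jw_{t_{l,+}}(x_+)f(x)dx+o(1).
\]
The function $\Psi_l(x)=-\pi\eta_{S_l}((-\infty,x])$ vanishes outside $[a_1,b_k]$. It equals $\log|\Theta(z_l,x_+)|$ on $J$, because $w_{z_l}$ has integral zero over the gaps. Since $S_j'=-2\pi P_j$, integration by parts gives $\eta_{S_l}(S_j)=-2\int_\R\Psi_lP_j$. By \eqref{eq:wlocal}, $\Psi_l-A_l$ converges uniformly on compact sets to a continuous function, equal to $\log|\widetilde\Theta(t_{l,+},x_+)|$ on $J$. Hence, up to errors $o(1)$,
\begin{align*}
\eta_{S_l}(S_j)&=-2\log|\Theta(t_{l,+},t_{j,+})|\quad(j\ne l),\\
\eta_{S_l}(S_l)&=-2\log|\widetilde\Theta(t_{l,+},t_{l,+})|-2\log(2\Im z_l).
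\end{align*}

Now expand $\frac12\eta_h(h)$ for $h=f^{\mathbf z}+\sum_l(\alpha_lA_l+i\beta_lS_l)$, using the symmetry of $\eta_h(h')$ and the values just found. The divergent terms add up to $-\sum_l\Delta_l\log(2\Im z_l)$, and the other terms are those of \eqref{eq:Q}.
\end{proof}

\subsection{Proof of Theorem \ref{th:FH}}
Let $g^{\mathbf z}=f+\log\omega^{\mathbf z}$ and $g_j^{\mathbf z}=g^{\mathbf z}\circ\varphi_j$, and let $\kappa_m^{\mathbf z}$ be the corresponding measure \eqref{eq:kappa}. Since $\mathcal L_{jj}$ is analytic, $g_j^{\mathbf z}$ is a regularization of $g_j$ of the kind allowed in Lemma \ref{le:reg}(b) for $[-1,1]$. Its singularities lie at the points $\varphi_j^{-1}(z_l)$ with $t_l\in J_j$, and $\Im\varphi_j^{-1}(z_l)\sim\Im z_l/d_l$. Thus
\[
\sum_j\cQ_0(g_j^{\mathbf z})+\sum_l\Delta_l\log(2\Im z_l/d_l)\to\sum_j\cQ_0(g_j).
\]
Moreover $g_j^{\mathbf z}\to g_j$ in $L^1(\varrho_0)$, so the translation vectors $b$ of Section \ref{sec:square} converge in $\Hil$. By the continuity noted there, for each $m$,
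\[
\int e^{Q_1}d\kappa_m=\lim_{\mathbf z}\ \prod_l(2\Im z_l/d_l)^{\Delta_l}\int e^{Q_1}d\kappa_m^{\mathbf z}.
\]

Apply \eqref{eq:mterm} to $g^{\mathbf z}$, and then Lemma \ref{le:reg}(b) for $J$. Since $\Upsilon(g^{\mathbf z})\to\Upsilon(g)$, we find that \eqref{eq:mterm} holds for the singular $g$ with the extra factor $\prod_ld_l^{-\Delta_l}$ on the right. Summing over $m$, the same is true of Proposition \ref{pr:gauss}. This factor cancels the $d_l$ in $C_N$.

Lemma \ref{le:loc}, \eqref{eq:exact} and Proposition \ref{pr:limit} now give the asymptotics of $H_N(\omega Fe^{-NV})$. Dividing by the case $g=0$, we obtain \eqref{eq:FH}. \qed

\begin{thebibliography}{99}

\bibitem{BFG} F. Bekerman, A. Figalli and A. Guionnet, Transport maps for $\beta$-matrix models and universality, \emph{Comm. Math. Phys.} \textbf{338} (2015), 589--619.

\bibitem{BWW} N. Berestycki, C. Webb and M.D. Wong, Random Hermitian matrices and Gaussian multiplicative chaos, \emph{Probab. Theory Related Fields} \textbf{172} (2018), 103--189.

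\bibitem{BDE} G. Bonnet, F. David and B. Eynard, Breakdown of universality in multi-cut matrix models, \emph{J. Phys. A} \textbf{33} (2000), 6739--6768.

\bibitem{BG} G. Borot and A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the multi-cut regime, \emph{Forum Math. Sigma} \textbf{12} (2024); arXiv:1303.1045.

\bibitem{BD} J. Breuer and M. Duits, Universality of mesoscopic fluctuations for orthogonal polynomial ensembles, \emph{Comm. Math. Phys.} \textbf{342} (2016), 491--531.

\bibitem{Cha} C. Charlier, Asymptotics of Hankel determinants with a one-cut regular potential and Fisher-Hartwig singularities, \emph{Int. Math. Res. Not.} (2019), 7515--7576; arXiv:1706.03579.

\bibitem{CFWW} C. Charlier, B. Fahs, C. Webb and M.D. Wong, Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher-Hartwig singularities, \emph{Mem. Amer. Math. Soc.} \textbf{310} (2025), no. 1567. Theorem numbers refer to arXiv:2111.08395.

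\bibitem{Che} L. Chekhov, Genus-one correction to multicut matrix model solutions, \emph{Theoret. and Math. Phys.} \textbf{141} (2004), 1640--1653.

\bibitem{CGM} T. Claeys, T. Grava and K.D.T-R McLaughlin, Asymptotics for the partition function in two-cut random matrix models, \emph{Comm. Math. Phys.} \textbf{339} (2015), 513--587.

\bibitem{CJV} K. Courteaut, K. Johansson and F. Viklund, Planar Coulomb gas on a Jordan arc at any temperature, arXiv:2504.19887.

\bibitem{DKM} P. Deift, T. Kriecherbauer and K.T-R McLaughlin, New results on the equilibrium measure for logarithmic potentials in the presence of an external field, \emph{J. Approx. Theory} \textbf{95} (1998), 388--475.

\bibitem{DFMS} L. Dixon, D. Friedan, E. Martinec and S. Shenker, The conformal field theory of orbifolds, \emph{Nuclear Phys. B} \textbf{282} (1987), 13--73.

\bibitem{Fay} J.D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

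\bibitem{IK} A. Its and I. Krasovsky, Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump, \emph{Contemp. Math.} \textbf{458} (2008), 215--247.

\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} \textbf{91} (1998), 151--204.

\bibitem{Joh22} K. Johansson, Strong Szeg\H{o} theorem on a Jordan curve, arXiv:2110.11032.

\bibitem{Kra} I. Krasovsky, Correlations of the characteristic polynomials in the Gaussian unitary ensemble or a singular Hankel determinant, \emph{Duke Math. J.} \textbf{139} (2007), 581--619.

\bibitem{Mehta} M.L. Mehta, \emph{Random matrices}, 3rd ed., Elsevier, 2004.

\bibitem{Mum} D. Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem{Pastur} L. Pastur, Limiting laws of linear eigenvalue statistics for Hermitian matrix models, \emph{J. Math. Phys.} \textbf{47} (2006), 103303.

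\bibitem{ST} E.B. Saff and V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

\bibitem{Sh13} M. Shcherbina, Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime, \emph{J. Stat. Phys.} \textbf{151} (2013), 1004--1034.

\bibitem{Sh14} M. Shcherbina, Change of variables as a method to study general $\beta$-models: bulk universality, \emph{J. Math. Phys.} \textbf{55} (2014), 043504.

\bibitem{Thomae} J. Thomae, Beitrag zur Bestimmung von $\vartheta(0,0,\dots,0)$ durch die Klassenmoduln algebraischer Functionen, \emph{J. Reine Angew. Math.} \textbf{71} (1870), 201--222.

\bibitem{Zam} Al.B. Zamolodchikov, Conformal scalar field on the hyperelliptic curve and critical Ashkin-Teller multipoint correlation functions, \emph{Nuclear Phys. B} \textbf{285} (1987), 481--503.

\end{thebibliography}

\end{document}
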